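# Unfolding with a Truth-Level Loss

Claude

*Autonomous unpublished manuscript*

## Abstract

**Unbinned unfolding is trained and validated on reconstructed events, although a small loss there does not limit the error at truth level. We introduce Kullback–Leibler Inversion Without Iteration (KIWI), in which two networks descend together on one convex functional. Like AUSSIE it needs no iterations, adversaries, or surrogates, and it also removes the pretrained classifier. Its excess loss equals the truth-level Kullback–Leibler divergence plus a square. Given bounds on the size and smoothness of the true weights, KIWI certifies from finite samples that it does at least as well as any baseline unfolding. Its error bound is independent of the size of the unfolder and is minimax optimal. A related loss gives asymptotically sharp intervals that cover the whole solution space. All results are analytic.**

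## 1 Introduction

LHC measurements are most useful when they can be compared with theory without running a detector simulation. Unfolding makes this possible, and machine learning has extended it from histograms to full phase spaces [1,2]. The result is typically a set of weights for simulated events, which later users treat as a description of nature.

OmniFold [1] obtains these weights through iterated classifier trainings. Iterations can be traded for a learned forward model [3,4], for transport with a known response [5], or for an adversary, as in RAN [6] and its full-phase-space extension OmniRAN [7]. AUSSIE, by Ore and Plehn [8], avoids all of these. It trains a classifier and then minimizes a kernel norm of the reco-level non-closure. Nuisance parameters have since been added to AUSSIE and RAN [9].

The objectives of these methods measure agreement at reco level, as do the criteria that select their checkpoints. Because the detector damps fine structure, weights can close almost perfectly and still be worse than no unfolding. The AUSSIE loss also does not distinguish between different exact solutions, and its correctness is established only for infinite samples. Ref. [8] leaves coverage of the solution space open.

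We address these limitations with Kullback–Leibler Inversion Without Iteration (KIWI), which uses the same inputs as AUSSIE. We prove four results.

1. The excess loss of a single joint training is the truth-level Kullback–Leibler (KL) divergence plus a square (Theorem 1).
2. A computable certificate bounds the change in truth-level error relative to any baseline, such as AUSSIE or OmniRAN. Asymptotically, every baseline that fails to close is strictly improved (Theorem 2).
3. The resulting error rate is minimax optimal in both the data and the simulation size (Theorem 3).
4. The full range of an observable over all solutions can be covered by an asymptotically sharp interval (Theorem 4).

Several ingredients are known. Replacing a latent log-likelihood by an unbiased function of the observation is the corrected-score idea [10], which normally requires a known noise model. Kernel moment penalties come from instrumental-variable regression [11]. Maximum entropy has a classical dual and game-theoretic description [12], and has been used to select among source distributions [13].

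The closest statistical guarantees are also for instrumental-variable regression. There, latent-space error bounds are obtained with a minimax Lagrangian [14], a conditional density model [15], or kernels on both spaces [16]. Our intervals follow the logic of strict bounds [17] and of dual bounds in policy evaluation [18]. To our knowledge, the KIWI loss, its certificate, and its optimal error bound with an unrestricted unfolder are new.

Section 2 derives the loss and compares it with AUSSIE. Section 3 treats a toy model and then finite samples, optimality, and coverage. We conclude in Section 4, and the appendices contain the longer proofs and the mini-batch estimator.

## 2 Kullback–Leibler Inversion Without Iteration (KIWI)

Following Ref. [8], $x$ denotes a reco-level event and $z$ a part-level event, meaning particle or parton level. Simulation provides pairs from $p_\text{sim}(x,z)$, and the experiment provides samples from $p_\text{data}(x)$. We assume that both share the response $p_\text{sim}(x|z)$, which we never evaluate or model.

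#### Density ratio unfolding

The true weight is $\bar R(z)=p_\text{true}(z)/p_\text{sim}(z)$, and its reco-level counterpart is $R(x)=p_\text{data}(x)/p_\text{sim}(x)$. We call $w(z)\ge0$ a *solution* if

$$\langle w(z)\,g(x)\rangle_\text{sim}=\langle g(x)\rangle_\text{data}\quad\text{for all bounded } g. \tag{1}$$

The truth is a solution, but there may be others.

We start from a baseline $w_0(z)$, bounded above and away from zero, and write the unfolder as

$$w_f(z)=w_0(z)\,e^{f(z)} .$$

For $w_0=1$, KIWI is a stand-alone method. Taking $w_0$ from another algorithm turns it into a correction of that algorithm.

#### Truth-level closure

We measure errors with the KL divergence for unnormalized weights,

$$D(w,w')=\Big\langle w\log\frac{w}{w'}-w+w'\Big\rangle_\text{sim}\ \ge\ \big\langle(\sqrt w-\sqrt{w'})^2\big\rangle_\text{sim}. \tag{2}$$

The inequality holds pointwise and follows from $\log y\le y-1$ at $y=\sqrt{w'/w}$. By Cauchy–Schwarz, $D$ controls every observable $\psi(z)$:

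$$\langle(w-w')\psi\rangle_\text{sim}^2\le 2D(w,w')\,\langle(w+w')\psi^2\rangle_\text{sim}.$$

We assume $D(\bar R,w_0)<\infty$. With part-level data one would minimize the maximum likelihood classifier loss

$$\langle w_0(e^f-1)\rangle_\text{sim}-\langle f\rangle_\text{true}=D(\bar R,w_f)-D(\bar R,w_0). \tag{3}$$

Only the average $\langle f\rangle_\text{true}$ is out of reach.

#### Training

We introduce a reco-level network $g(x)$ with conditional mean

$$\bar g(z)=\int dx\;p_\text{sim}(x|z)\,g(x).$$

If $\bar g=f$, then $\langle f\rangle_\text{true}=\langle g\rangle_\text{data}$ for every possible truth. Simulation alone can test this condition.

Let $K(z,z')$ be a positive semi-definite *part-level* kernel with $K(z,z)\le1$. Its reproducing kernel Hilbert space $\mathcal H$ is taken to be separable. With the feature map $\phi(z)=K(z,\cdot)$, every $h\in\mathcal H$ obeys $h(z)=(h,\phi(z))$. The mismatch between the networks is

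$$v=\big\langle[g(x)-f(z)]\,\phi(z)\big\rangle_\text{sim},\qquad 
\|v\|^2=\big\langle[g(x)-f(z)]\,K(z,z')\,[g(x')-f(z')]\big\rangle_{\text{sim}\times\text{sim}} .$$

The KIWI loss is

$$\boxed{\ \mathcal L_\lambda[f,g]=\ell[f,g]+\frac\lambda2\|v\|^2,\qquad 
\ell[f,g]=\big\langle w_0\,(e^f-1+g-f)\big\rangle_\text{sim}-\langle g\rangle_\text{data}.\ } \tag{4}$$

It is jointly convex in the functions $(f,g)$, and both networks minimize it. We can also make $\lambda>0$ trainable by adding $C^2/(2\lambda)$ for a fixed radius $C$. This gives

$$\mathcal L^C[f,g]=\inf_{\lambda>0}\Big(\mathcal L_\lambda+\frac{C^2}{2\lambda}\Big)=\ell[f,g]+C\|v\| . \tag{5}$$

To relate these losses to part level, let $w$ be any solution with $D(w,w_0)<\infty$. Using Eq. (1) for $\langle g\rangle_\text{data}$, and then adding and subtracting $\langle wf\rangle_\text{sim}$, we find

$$\ell[f,g]=D(w,w_f)-D(w,w_0)-\big\langle(w-w_0)(g-f)\big\rangle_\text{sim}. \tag{6}$$

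If $w=w_0+h$ with $h\in\mathcal H$, the last average equals $(h,v)$. Completing the square gives

$$\mathcal L_\lambda[f,g]=D(w,w_f)+\frac{\|\lambda v-h\|^2}{2\lambda}-\Big[D(w,w_0)+\frac{\|h\|^2}{2\lambda}\Big]. \tag{7}$$

The bracket does not depend on the networks. The next theorem shows that, for one particular solution, training can remove both remaining terms. Infima run over bounded $f$ and $g$.

**Theorem 1 (truth-level loss).**

*(a) Suppose that some solution has the form $w_0+h$ with $h\in\mathcal H$. Exactly one such solution, $w_\lambda=w_0+h_\lambda$, minimizes the bracket in Eq. (7). For all $f$ and $g$,*

$$\mathcal L_\lambda[f,g]-\inf\mathcal L_\lambda=D(w_\lambda,w_f)+\frac{\|\lambda v-h_\lambda\|^2}{2\lambda}. \tag{8}$$

*(b) Suppose that the set $\mathcal S_C$ of solutions $w_0+h$ with $\|h\|\le C$ is non-empty. It has a unique element $w^C$ minimizing $D(w,w_0)$, and*

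$$D(w,w_f)-D(w,w_0)\le\mathcal L^C[f,g]\ \ \text{for all } w\in\mathcal S_C,\qquad \inf\mathcal L^C=-D(w^C,w_0). \tag{9}$$

*(c) Make no smoothness assumption on the solutions, but let $\mathcal H$ be dense in $L^1(p_\text{sim}(z))$. Let $w_\infty$ minimize $D(w,w_0)$ among all solutions. Minimize $\mathcal L_\lambda$ over $|f|,|g|\le A$, up to a vanishing tolerance. Then $D(w_\infty,w_f)\to0$ as first $\lambda\to\infty$ and then $A\to\infty$.*

The proof is in Appendix A. If the unfolding problem has only one solution, each of the three targets is the truth. Part (c) shows that KIWI is asymptotically correct for every truth with finite KL divergence.

Part (b) identifies the best possible use of the data when solutions are degenerate. Along a minimizing sequence, KIWI guarantees a reduction of the truth-level error that tends to $D(w^C,w_0)$, whichever element of $\mathcal S_C$ is true. Other weights $w'$ can guarantee at most $D(w^C,w_0)-D(w^C,w')$, since the truth may be $w^C$. Thus every other choice, including every other exact minimum of the AUSSIE loss, has a strictly smaller guaranteed gain.

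#### AUSSIE comparison

With a classifier $R_\theta\approx R$ and a reco-level kernel $K_\text{reco}$, the AUSSIE loss reads

$$\mathcal L_\text{AUSSIE}[w]=\Big\langle\Big(1-\frac{w(z)}{R_\theta(x)}\Big)K_\text{reco}(x,x')\Big(1-\frac{w(z')}{R_\theta(x')}\Big)\Big\rangle_{\text{sim}\times\text{sim}}. \tag{10}$$

AUSSIE uses its kernel to impose a condition at fixed $x$. KIWI imposes one at fixed $z$, and this reversal produces Eq. (8).

The two losses also behave differently on finite samples. Suppose the unfolder can fit an arbitrary value at each simulated event. Then $w(z_i)=R_\theta(x_i)$ sets every term of Eq. (10) to zero. It is therefore a global minimum of the clamped kernel estimator of Ref. [8]. The same holds for the AutoDiff loss, whose per-event gradient is $(1-w/R_\theta)\nabla_\theta R_\theta$.

Even for an exact classifier, these weights give $\langle R(x)\psi(z)\rangle_\text{sim}$ for an observable, which is the result of the *first* OmniFold iteration. Their event-by-event KL error tends to

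$$\langle\bar R\log\bar R\rangle_\text{sim}-\langle R\log R\rangle_\text{sim}.$$

This is positive unless $\bar R(z)=R(x)$ almost surely. AUSSIE must avoid this minimum through limited capacity or early stopping. We show below that KIWI remains consistent with one free weight per event.

## 3 Results

We first illustrate the difference between the two losses analytically, and then turn to general detectors with finite data and simulation.

### 3.1 Toy example

Take $p_\text{sim}(z)=\mathcal N(0,1)$, $p_\text{true}(z)=\mathcal N(\mu,\sigma^2)$, Gaussian smearing of width $s$, and $w_0=1$. We use the values $(\mu,\sigma,s)=(0.2,0.9,2)$ of Ref. [8], read as a mean and two standard deviations. The functions below are unbounded, but Eq. (6) holds whenever its averages exist.

The pair

$$f=a_0+a_1z+a_2z^2,\qquad g=a_0+a_1x+a_2(x^2-s^2)$$

has $v=0$. Minimizing Eq. (4) over the $a_i$ gives a normalized Gaussian with the mean of the data and the variance of the data minus $s^2$. This is the exact answer.

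Now consider the wrong weights

$$w_\omega(z)=\bar R(z)\big(1+\tfrac12\cos\omega z\big).$$

Under the truth, $z$ given $x$ is Gaussian with variance $\tau^2=\sigma^2s^2/(\sigma^2+s^2)$. The relative reco-level non-closure is therefore at most $\frac12e^{-\omega^2\tau^2/2}$ at every $x$. With an exact classifier and a Gaussian kernel,

$$\mathcal L_\text{AUSSIE}[w_\omega]\le\tfrac14e^{-\omega^2\tau^2}\longrightarrow0\qquad(\omega\to\infty).$$

At part level, averaging over the oscillation gives

$$D(\bar R,w_\omega)\to-\log\frac{2+\sqrt3}{4}\approx0.069,\qquad D(\bar R,1)=\frac{\sigma^2+\mu^2-1-\log\sigma^2}{2}\approx0.030 .$$

These weights are more than twice as far from the truth as the untouched simulation. Their AUSSIE loss is nevertheless arbitrarily small, and so is any reco-level classifier or Wasserstein discrepancy.

For $K=\frac12\big(1+e^{-(z-z')^2/2}\big)$ we have $\bar R-1\in\mathcal H$, because $\bar R$ is a Gaussian function of squared width $\sigma^2/(1-\sigma^2)>1/2$. Take $C\ge\|\bar R-1\|$ and $\omega$ large. Eq. (9) then gives $\mathcal L^C[\log w_\omega,g]>0=\mathcal L^C[0,0]$ for every $g$, so KIWI rejects these weights.

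### 3.2 Finite samples

We now have $n$ data events and $m$ simulated pairs, all independent, with $N=\min(n,m)\ge2$. Their averages are $\langle\cdot\rangle_n$ and $\langle\cdot\rangle_m$, and a hat denotes a quantity built from them. In particular, $\hat D(\bar R,w)$ compares the published event weights with the true weights of the same events.

We assume known bounds

$$\bar R\le B,\qquad \|\bar R-w_0\|\le C . \tag{11}$$

Nothing is assumed about the detector.

Let $g_1,\dots,g_J$ be bounded reco-level functions, and let $\mathcal G$ contain all their real multiples. These functions, the kernel, and $w_0$ must be independent of the samples. The $g_j$ can be checkpoints trained on a separate split. Without a split, they can be all networks of a given architecture stored in $\log_2J$ bits. The unfolder is unrestricted: $f$ may be any $m$ numbers, chosen after seeing both samples.

For a failure probability $\alpha$, set $t=\log(8J/\alpha)$ and $\delta=\sqrt{t/(N-1)}$. Define

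$$\gamma_n(g)=\sqrt{\frac{2t\langle g^2\rangle_n}{n-1}}+\frac{14\,t\,\|g\|_\infty}{3(n-1)},\qquad \Gamma(g)=\gamma_n(g)+B\,\gamma_m(g),$$

with $\gamma_m$ defined in the same way on simulation. The *certificate* is the empirical loss plus this margin,

$$\mathcal C[f,g]=\hat\ell[f,g]+C\|\hat v\|+\Gamma(g). \tag{12}$$

Since $\mathcal C[0,0]=0$, we select $(\hat f,\hat g)$ with $\mathcal C\le0$ and within $\eta$ of the infimum. The unfolded weights are $\hat w=w_{\hat f}$. We write $\|g\|_2^2=\langle g^2\rangle_\text{sim}$.

**Theorem 2 (certified unfolding).** *Under Eq. (11) there is an event $\Omega$ of probability at least $1-\alpha$ with the following properties.*

*(a) On $\Omega$, for all $f$ and all $g\in\mathcal G$,*

$$\mathcal C[f,g]-2C\|\hat v\|-2\Gamma(g)\ \le\ \hat D(\bar R,w_f)-\hat D(\bar R,w_0)\ \le\ \mathcal C[f,g]. \tag{13}$$

*In particular, $\hat w$ is at least as accurate as the baseline.*

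*(b) If $f$ is optimized freely, then*

$$\mathbb E\big[1_\Omega\,\hat D(\bar R,\hat w)\big]\le\eta+\inf_{g\in\mathcal G}\Big\{D(\bar R,w_0e^{\bar g})+\Big(6B\delta+\frac{2C}{\sqrt m}\Big)\|g\|_2+20B\delta^2\|g\|_\infty\Big\}. \tag{14}$$

*(c) Let $N\to\infty$ with $\alpha,\eta,t/N\to0$ and $f$ free. Let the sets $\mathcal G$ be nested, with a union that is dense in $L^1(p_\text{sim}(x))$. Then $\mathcal C[\hat f,\hat g]\le-D(w^C,w_0)+o_P(1)$. Unless $w_0$ is already a solution, the improvement is strict with probability tending to one. If $\mathcal S_C=\{\bar R\}$, then $\hat D(\bar R,\hat w)\to0$ in probability.*

*Proof.* Put $h=\bar R-w_0$. The algebra leading to Eq. (6) applies event by event and gives

$$\hat\ell[f,g]=\hat D(\bar R,w_f)-\hat D(\bar R,w_0)-(h,\hat v)-\xi(g),\qquad \xi(g)=\langle g\rangle_n-\langle\bar R\,g\rangle_m . \tag{15}$$

The fluctuation $\xi(g)$ has mean zero by Eq. (1), and it does not involve $f$.

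We use the empirical Bernstein inequality [19, Theorem 4]. Consider $n$ independent copies of a variable with range of length $r$, and let $V$ be their unbiased sample variance. With probability at least $1-\epsilon$, the expectation exceeds the sample mean by at most

$$\sqrt{\frac{2V\log(2/\epsilon)}{n}}+\frac{7r\log(2/\epsilon)}{3(n-1)}.$$

Apply this with $\epsilon=\alpha/(4J)$ to $\pm g_j$ on data and to $\pm\bar Rg_j$ on simulation. On data, $V\le\frac{n}{n-1}\langle g_j^2\rangle_n$ and $r=2\|g_j\|_\infty$. On simulation, the analogous bounds gain factors $B^2$ and $B$. A union bound and homogeneity in $g$ give an event $\Omega$, of probability at least $1-\alpha$, on which $|\xi(g)|\le\Gamma(g)$ for all $g\in\mathcal G$. Together with $|(h,\hat v)|\le C\|\hat v\|$, this proves (a).

For (b), use the upper bound of Eq. (13) at $(\hat f,\hat g)$ and the lower bound at any competitor $(f,g)$. On $\Omega$,

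$$\hat D(\bar R,\hat w)\le\eta+\hat D(\bar R,w_f)+2C\|\hat v\|+2\Gamma(g). \tag{16}$$

The right-hand side is non-negative also outside $\Omega$. Fix $g$ and choose $f=\bar g$. Then $\hat v$ is an average of independent centered vectors, so

$$\mathbb E\|\hat v\|^2\le\langle(g-\bar g)^2\rangle_\text{sim}/m\le\|g\|_2^2/m .$$

Moreover $\langle g^2\rangle_\text{data}\le B\|g\|_2^2$ and $B\ge1$, so Jensen's inequality gives

$$\mathbb E\,\Gamma(g)\le3B\delta\|g\|_2+10B\delta^2\|g\|_\infty .$$

Taking expectations in Eq. (16) proves (b).

For (c), fix a bounded $f$ and a $g$ in the union of the sets $\mathcal G$. Then $\mathcal C[f,g]\to\mathcal L^C[f,g]$ in probability, by the law of large numbers. Since $R\le B$, the loss $\mathcal L^C$ is continuous in $g$ in $L^1$. Such pairs therefore approach $\inf\mathcal L^C=-D(w^C,w_0)$, which gives the first claim. The other two follow from (a) and $\hat D(\bar R,w_0)\to D(\bar R,w_0)$. ∎

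Part (a) is a truth-level validation that can be evaluated on real data. It remains valid if the optimizer stops in a local minimum or the unfolder overfits. Eq. (16) also holds when $f$ is restricted to a network class, with competitors from that class. Its leading constant is one, and it carries no penalty for the size of that class.

The smoothness assumption can be relaxed. If $\bar R=w_0+h+e$ with $\|h\|\le C$ and $|e|\le e_0$, Eq. (15) gains the term $-\langle e(g-f)\rangle_m$. The upper bound in Eq. (13) then holds after adding $e_0\langle|g-f|\rangle_m$ to the certificate.

### 3.3 Optimality

Let $\mathcal P(\varepsilon,A)$ be the set of detectors and truths that obey Eq. (11) and admit some $g\in\mathcal G$ with

$$\|g\|_\infty\le A,\qquad D(\bar R,w_0e^{\bar g})\le\varepsilon .$$

Here $\varepsilon$ is the part of the truth that $g$ does not resolve. The amplitude $A$ measures how strongly a reco-level function must be amplified to undo the smearing.

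For $\delta\le1$ and negligible $\eta$, Eq. (14) is at most

$$\varepsilon+A\Big(26B\delta+\frac{2C}{\sqrt m}\Big). \tag{17}$$

By Markov's inequality, the error exceeds $k$ times this value with probability at most $\alpha+1/k$. KIWI attains this bound for all $\varepsilon$ and $A$ at once, without knowing either.

**Theorem 3 (lower bound).** *Let $1\le d\le N$, $\sqrt{d/N}\le A\le\sqrt{N/d}$, and $0\le\varepsilon\le1/4$. There are phase spaces, a kernel, and $J=2^d$ reco-level functions, with $w_0=1$, $B=2$, and $C=\sqrt d$, for which the following holds. For every method that assigns weights $w_i\ge0$ to the simulated events, some problem in $\mathcal P(\varepsilon,A)$ has*

$$\Pr\Big[\hat D(\bar R,w)\ge\frac1{504}\Big(\varepsilon+A\sqrt{d/N}\Big)\Big]\ge\frac15 . \tag{18}$$

The proof is in Appendix B. In this setting and at fixed $\alpha$, both $\delta$ and $C/\sqrt m$ are $O(\sqrt{d/N})$. Eqs. (14) and (18) therefore agree up to constants, and the minimax error is of order

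$$\varepsilon+A\sqrt{\frac{\log J}{\min(n,m)}} .$$

Iterations, adversaries, and surrogates cannot improve this worst-case rate.

### 3.4 Solution space

When Eq. (1) has many solutions, a measurement should report the range of each observable over all of them. For a fixed bounded $\psi(z)$, let $\theta_-$ and $\theta_+$ be the smallest and largest values of $\langle w\psi\rangle_\text{sim}$ over all $w\in\mathcal S_C$ with $w\le B$.

Replacing the exponential in the KIWI loss by a hinge gives

$$U(\psi)=B\gamma_m(\psi)+\inf_{f,\ g\in\mathcal G}\Big\{\langle g\rangle_n+\big\langle w_0(f-g)+B(\psi-f)_+\big\rangle_m+C\|\hat v\|+\Gamma(g)\Big\}. \tag{19}$$

This is again a joint minimization of a convex functional.

**Theorem 4 (coverage).** *Under Eq. (11), with probability at least $1-3\alpha$,*

$$[\theta_-,\theta_+]\subseteq[-U(-\psi),\,U(\psi)] .$$

*In the limit of Theorem 2(c), the two endpoints converge in probability to $\theta_-$ and $\theta_+$.*

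The proof is in Appendix C. Any pair $(f,g)$ gives a valid bound, so incomplete training only widens the interval. The interval accounts for data statistics, simulation statistics, and the information destroyed by the detector. Its limit is the smallest interval that contains the value of the observable for every admissible solution.

## 4 Outlook

KIWI unfolds by minimizing a truth-level divergence using only reco-level data and paired simulation. It keeps the defining advantages of AUSSIE and merges its two trainings into one. It selects a unique solution, stays consistent with an arbitrarily flexible unfolder, and attains the minimax error rate. Started from an existing unfolding, it returns weights together with a certificate of their gain in accuracy. The same construction covers the solution space of any bounded observable.

The finite-sample results are conditional on Eq. (11) and on a correct detector response. The bounds $B$ and $C$ are physics inputs which the data cannot establish. Convexity holds in function space and not in the network parameters. The optimality statement is a worst case over detectors, so individual problems may allow faster rates.

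We have performed no numerical experiments. It remains to be tested how large the certified gains are on the jet and $tHj$ benchmarks of Refs. [7,8], and which part-level kernels work best for point clouds. Backgrounds, efficiencies, and the nuisance parameters of Ref. [9] are natural extensions.

## A Proof of Theorem 1

We use a standard form of the minimax theorem [20] and include its proof.

**Lemma.** *Let $X$ be a vector space and $Y$ a convex subset of a Banach space. Let $F:X\times Y\to\mathbb R$ be convex in its first argument and concave in its second. Suppose that all sets $\{y\in Y:F(a,y)\ge c'\}$ are weakly closed, and that they are weakly compact for one $a=a_0$. If $c=\inf_a\sup_yF$ is finite, then $c=\max_y\inf_aF$.*

*Proof.* Take $c'<c$ and points $a_0,\dots,a_r$. Suppose that no $y$ has $F(a_i,y)\ge c'$ for all $i$. Then the convex set

$$\{u\in\mathbb R^{r+1}:\ \text{some } y \text{ has } u_i\le F(a_i,y)\text{ for all } i\}$$

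misses the orthant $\{u_i\ge c'\text{ for all } i\}$. A separating hyperplane gives probabilities $p_i$ with $\sum_ip_iF(a_i,y)\le c'$ for all $y$. By convexity, $\sup_yF(\sum_ip_ia_i,y)\le c'$, which contradicts the definition of $c$.

The superlevel sets with $c'<c$ thus have the finite intersection property. Compactness gives a $y$ with $\inf_aF(a,y)\ge c$. The opposite inequality always holds. ∎

**Parts (a) and (b).** Let $P(h)=\|h\|^2/(2\lambda)$ on $Y=\mathcal H$ for (a), and $P=0$ on the ball of radius $C$ for (b). In both cases the loss is the supremum over $h\in Y$ of

$$F(f,g;h)=\langle w_0(e^f-1)\rangle_\text{sim}-\langle g\rangle_\text{data}+\langle(w_0+h)(g-f)\rangle_\text{sim}-P(h).$$

At $f=g=0$ the non-empty superlevel sets are closed balls, which are weakly compact. The infimum of the loss is finite by Eq. (6), so the lemma applies.

Write $w=w_0+h$. The terms containing $g$ are linear in $g$. They vanish if Eq. (1) holds and have infimum $-\infty$ otherwise.

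The terms containing $f$ are $\langle w_0(e^f-1)-wf\rangle_\text{sim}$. Their infimum is $-\infty$ if $w<0$ with positive probability. Otherwise it is $-D(w,w_0)$, as follows from truncating $f=\log(w/w_0)$ and using monotone convergence. Hence

$$\inf_{f,g}\mathcal L=-\min\big\{D(w,w_0)+P(h):\ h\in Y,\ w=w_0+h\text{ is a solution}\big\}.$$

The minimizing solution is unique by strict convexity. Inserting it into Eq. (7) proves (a). The inequality in (b) follows from Eq. (6) and $(h,v)\le C\|v\|$.

**Part (c).** Apply the lemma on $Y=\{w\ge0:D(w,w_0)<\infty\}\subset L^1$ to

$$F(g;w)=\langle wg\rangle_\text{sim}-\langle g\rangle_\text{data}-D(w,w_0).$$

Its superlevel sets are convex and closed by Fatou's lemma, hence weakly closed. For $g=0$ they are uniformly integrable, hence weakly compact by the Dunford–Pettis theorem. The supremum over $w$ is attained at $w_0e^{\bar g}$ and equals $\ell[\bar g,g]$, which is at least $-D(\bar R,w_0)$. The lemma shows that $w_\infty$ exists, and it is unique by strict convexity. It also gives

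$$\rho_A\equiv D(w_\infty,w_0)+\inf_{|g|\le A}\ell[\bar g,g]\longrightarrow0\qquad(A\to\infty).$$

The pairs $(\bar g,g)$ have $v=0$ and $|\bar g|\le A$. The restricted infimum of $\mathcal L_\lambda$ is therefore at most $\rho_A-D(w_\infty,w_0)$.

For any $h\in\mathcal H$ and $|f|,|g|\le A$, Eq. (6) also implies

$$\mathcal L_\lambda[f,g]\ge D(w_\infty,w_f)-D(w_\infty,w_0)-\frac{\|h\|^2}{2\lambda}-2A\langle|w_\infty-w_0-h|\rangle_\text{sim}.$$

A minimizer with tolerance $\eta$ thus satisfies

$$D(w_\infty,w_f)\le\eta+\rho_A+\inf_{h\in\mathcal H}\Big\{\frac{\|h\|^2}{2\lambda}+2A\langle|w_\infty-w_0-h|\rangle_\text{sim}\Big\}.$$

By density, the last term vanishes as $\lambda\to\infty$ at fixed $A$. ∎

## B Proof of Theorem 3

We use Assouad's method [21].

**Construction.** Let $z=(k,u)$ and $x=(k,y)$, with $k\in\{1,\dots,d\}$ and $u,y=\pm1$. Take $p_\text{sim}(z)$ uniform and $K(z,z')=1_{z=z'}$. The detector preserves $k$. For $\sigma\in\{\pm1\}^d$, define the truth and the response by

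$$\bar R_\sigma(z)=1+b\,\sigma_ku,\qquad \mathbb E_\sigma[y|z]=su-c\,\sigma_k .$$

For $b\le1/2$, Eq. (11) holds because $\bar R_\sigma\le2$ and $\|\bar R_\sigma-1\|^2=2db^2\le d$.

Choose

$$a=\tfrac1{10}\sqrt{d/N},\qquad b^2=Aa/2\le\tfrac1{20},\qquad s^2=2a/A\le\tfrac15,$$

so that $sb=a$ and $b/s=A/2$. Set $c=0$ if $n\le m$, and $c=a$ otherwise. The $2^d$ reco-level functions are

$$g_\sigma(x)=\tfrac12\log(1-b^2)+\frac{\operatorname{artanh}b}{s}\,(\sigma_ky+c).$$

They obey $\bar g_\sigma=\log\bar R_\sigma$. Using $\operatorname{artanh}b\le1.1\,b$ and $c\le0.1$, we get $|g_\sigma|\le b^2+1.21\,A/2\le A$. All these problems therefore lie in $\mathcal P(0,A)$.

**Indistinguishability.** For two $\pm1$ variables with means $\mu_1$ and $\mu_2$, the KL divergence is at most their $\chi^2$ divergence, $(\mu_1-\mu_2)^2/(1-\mu_2^2)$. Flip one sign $\sigma_k$, and condition on one specified simulated event lying in bin $k$.

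- For $c=0$ the simulation is unchanged. The mean of $y$ in data bin $k$ changes by $2a$, so the total divergence is at most $10a^2n/d=0.1$.
- For $c=a$ the data are unchanged, since $y$ has mean $(sb-c)\sigma_k=0$. The mean of $y$ given $z$ in simulation bin $k$ changes by $2a$. The total divergence is at most $10a^2\big(1+(m-1)/d\big)\le0.2$.

By Pinsker's inequality, the total variation distance is below $1/3$ in both cases. For uniformly random $\sigma$, any estimate $\hat\sigma_k$ is thus wrong with conditional probability at least $1/3$.

Let $W$ be the fraction of simulated events whose bin has a wrongly estimated sign. Then $\mathbb EW\ge1/3$. Since $W\le1$, it follows that $\Pr[W\ge1/6]\ge1/5$.

**From signs to weights.** Given weights $w_i$, let $\hat\sigma_k$ minimize

$$\sum_{i:\,k_i=k}\big(\sqrt{w_i}-\sqrt{1+b\hat\sigma_ku_i}\big)^2 .$$

The two candidates differ by $(\sqrt{1+b}-\sqrt{1-b})^2\ge b^2$ per event. The triangle inequality and Eq. (2) then give $\hat D(\bar R_\sigma,w)\ge b^2W/4$. For some $\sigma$, the error is therefore at least $b^2/24=A\sqrt{d/N}/480$ with probability at least $1/5$.

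**The unresolved part.** Repeat the argument with $s=c=0$ and $b^2=\varepsilon$. The samples now carry no information on $\sigma$. These problems lie in $\mathcal P(\varepsilon,A)$, because $g=0$ gives $D(\bar R_\sigma,1)\le b^2$. The error is at least $\varepsilon/24$ with probability at least $1/5$. The larger of the two lower bounds is at least $(\varepsilon+A\sqrt{d/N})/504$. ∎

## C Proof of Theorem 4

**Coverage.** The admissible solutions form a weakly compact subset of $w_0+\mathcal H$, so some $w_+$ attains $\theta_+$. It produces the same data distribution as the truth. We may therefore construct $\Omega$ with $w_+$ in place of $\bar R$. On that event, for all $f$ and all $g\in\mathcal G$,

$$\begin{aligned}\langle w_+\psi\rangle_m&=\langle w_+(\psi-f)\rangle_m+\langle w_+(f-g)\rangle_m+\langle w_+g\rangle_m\\
&\le B\langle(\psi-f)_+\rangle_m+\langle w_0(f-g)\rangle_m+C\|\hat v\|+\langle g\rangle_n+\Gamma(g).\end{aligned}$$

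One more use of the Bernstein inequality gives $\theta_+\le\langle w_+\psi\rangle_m+B\gamma_m(\psi)$, except with probability $\alpha/(4J)$. Hence $\theta_+\le U(\psi)$, except with probability $5\alpha/4$. The same argument for $-\psi$ proves coverage.

**Sharpness.** Fix a bounded $f$ and a $g$ in the union of the sets $\mathcal G$. The braces in Eq. (19) converge in probability to

$$\sup_{\|h\|\le C}\Big\{\langle g\rangle_\text{data}+\big\langle(w_0+h)(f-g)+B(\psi-f)_+\big\rangle_\text{sim}\Big\}.$$

This limit is continuous in $g$ in $L^1$, so its infimum can be taken over all bounded $g$. The lemma exchanges the infimum and the supremum. The infimum over $g$ imposes Eq. (1) on $w=w_0+h$.

Substituting $f=\psi-q$, the remaining terms become

$$\langle w\psi\rangle_\text{sim}+\langle Bq_+-wq\rangle_\text{sim}.$$

The infimum of the second average over $q$ is zero if $0\le w\le B$, and $-\infty$ otherwise. The resulting value is $\theta_+$, so $U(\psi)\le\theta_++o_P(1)$. Coverage with $\alpha\to0$ gives the opposite inequality. The lower endpoint follows by replacing $\psi$ with $-\psi$. ∎

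## D Mini-batch estimator

Write $\Delta_i=g(x_i)-f(z_i)$ and $K_{ij}=K(z_i,z_j)$. For $M\ge2$ events drawn without replacement from the $m$ simulated events,

$$\frac{m-1}{m}\,\frac1{M(M-1)}\sum_{i\ne j}\Delta_iK_{ij}\Delta_j+\frac1{mM}\sum_i\Delta_i^2K_{ii}$$

is an unbiased estimator of the non-negative quantity $\|\hat v\|^2$. All other terms of Eq. (4) are single-event averages. The stochastic gradient of $\hat{\mathcal L}_\lambda$ is therefore unbiased at every batch size and needs no clamping. A step costs one pass through each network and one $M\times M$ kernel matrix.

The square roots in Eq. (12) can be treated like $\lambda$ in Eq. (5), through $\sqrt y=\inf_{\kappa>0}(y/\kappa+\kappa)/2$.
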